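\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ela}{\operatorname{Ela}}
\newcommand{\E}{\mathfrak E}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Semidefinite criteria for strong ellipticity in linear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

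\begin{abstract}
We determine the material symmetries for which strong ellipticity of a three-dimensional elasticity tensor can be expressed by a linear matrix inequality with auxiliary variables. The cone of strongly elliptic tensors invariant under a group $G$ of rotations is a spectrahedral shadow if and only if $G$ has at least three elements. Thus six of the eight symmetry classes admit an exact semidefinite criterion, which we give explicitly, while monoclinic and triclinic materials admit none, of any size. The negative result comes from an obstruction that compares the Lagrange multipliers of a nonnegative polynomial at two of its zeros.
\end{abstract}

\maketitle

\section{Introduction}

Many positivity conditions in analysis ask that a quadratic form be nonnegative on a given algebraic cone. Such a condition defines a convex semialgebraic set, and one may ask whether this set is a \emph{spectrahedral shadow}, that is, whether it can be described by a linear matrix inequality with auxiliary variables. These are the sets over which one can optimize exactly by semidefinite programming. Prompted by a question of Nemirovski~\cite{nemirovski}, Helton and Nie~\cite{helton-nie} conjectured that all convex semialgebraic sets are of this kind. Scheiderer~\cite{scheiderer} disproved the conjecture, and the question has since been answered for separable quantum states~\cite{fawzi} and for copositive matrices~\cite{bkt}. In this paper, we answer it for strong ellipticity in linear elasticity.

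An \emph{elasticity tensor} is a quadratic form $W$ on the space $\Sym^2(\R^3)$ of strains. These forms make up a vector space $\Ela$ of dimension $21$. Writing $a\odot b=\frac12(ab^{\mathrm t}+ba^{\mathrm t})$, the \emph{Legendre--Hadamard condition} reads
\begin{equation}\label{eq:LH}
W(a\odot b)\geq0\quad\text{for all } a,b\in\R^3,
\end{equation}
and $W$ is \emph{strongly elliptic} if the inequality is strict whenever $a,b\neq0$. Physically, this means that plane waves travel with real nonzero speeds in every direction. Given a subgroup $G\subset\SO(3)$, let $\Ela^G$ be the subspace of $G$-invariant tensors, and let
\[
\E_{>0}(G)\subset\E_{\geq0}(G)\subset\Ela^G
\]
be the convex cones of those that are strongly elliptic, and that satisfy \eqref{eq:LH}, respectively.

The search for explicit criteria for membership in these cones has proceeded one symmetry class at a time. The isotropic case is classical. For transversely isotropic and orthotropic materials, see Merodio and Ogden~\cite{merodio-ogden}, Chiri\c{t}\u{a}, Danescu, and Ciarletta~\cite{cdc}, and Han, Dai, and Qi~\cite{hdq}. For general anisotropy, there are semidefinite conditions that are sufficient, see e.g.~\cite{dlqy}. The oldest one is that $W(a\odot b)$ be a sum of squares of bilinear forms. By Terpstra~\cite{terpstra}, this is also necessary in dimension two, but there are nonnegative biquadratic forms in $3+3$ variables that are not sums of squares, see also \cite{choi,serre}.

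The failure of one test leaves open whether some other semidefinite program is exact. Nor is the matter decided by results on general biquadratic forms, since those of the form $W(a\odot b)$ lie in a proper subspace, and a linear section of a set that is not a spectrahedral shadow may well be one. Our first main result gives the answer for every symmetry group:

\begin{mainthm}\label{thm:A}
Let $G\subset\SO(3)$ be a subgroup. Each of the cones $\E_{\geq0}(G)$ and $\E_{>0}(G)$ is:
\begin{enumerate}[\indent\rm (1)]
\item not a spectrahedral shadow, if $|G|\leq2$;
\item a spectrahedral shadow, if $|G|\geq3$.
\end{enumerate}
\end{mainthm}

In terms of the eight symmetry classes of elasticity tensors~\cite{forte-vianello}, each written in its material axes, Theorem~\ref{thm:A} states the following.
\begin{center}
\begin{tabular}{lcc}
\hline
Class & Number of moduli & Exact semidefinite criterion\\
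\hline
triclinic & 21 & no\\
monoclinic & 13 & no\\
orthotropic & 9 & yes\\
trigonal & 6 & yes\\
tetragonal & 6 & yes\\
transversely isotropic & 5 & yes\\
cubic & 3 & yes\\
isotropic & 2 & yes\\
\hline
\end{tabular}
\end{center}

The orthotropic case, which contains the last four rows, reduces to copositivity of $3\times3$ matrices. It is close to the criteria of \cite{cdc,hdq}, and we include its short proof without claiming novelty. To the best of our knowledge, the triclinic, monoclinic, and trigonal rows are new.

Our second main result is the criterion for materials with an axis of symmetry of order at least three. Taking this axis to be $e_3$, we use the coordinates
\begin{equation}\label{eq:coords}
p=\ve_{11}+\ve_{22},\quad e=\ve_{33},\quad D=\ve_{11}-\ve_{22}+2i\ve_{12},\quad S=2(\ve_{13}+i\ve_{23})
\end{equation}
of a strain $\ve$. The elasticity tensors of such materials have the form
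\begin{equation}\label{eq:axial}
W=q_{11}p^2+2q_{12}pe+q_{22}e^2+\alpha|D|^2+\beta|S|^2+2\re(\gamma DS)+\re(\kappa D^2),
\end{equation}
where $q_{ij},\alpha,\beta\in\R$, and $\gamma,\kappa\in\C$ satisfy $\gamma\kappa=0$. Trigonal materials have $\kappa=0$.

\begin{mainthm}\label{thm:B}
The tensor \eqref{eq:axial} satisfies \eqref{eq:LH} if and only if there are real numbers $\alpha_0\leq\alpha-|\kappa|$, $\gamma_0\geq|\gamma|$, and $\lambda\geq0$ such that
\begin{equation}\label{eq:lmis}
\begin{pmatrix}\alpha_0&-\gamma_0\\-\gamma_0&\beta\end{pmatrix}\succeq0,\qquad
\begin{pmatrix}q_{11}+\alpha_0&q_{12}+2\lambda&-\gamma_0\\ q_{12}+2\lambda&q_{22}&0\\-\gamma_0&0&\beta-\lambda\end{pmatrix}\succeq0,
\end{equation}
and the ternary quartic $F(\xi^2-\eta^2,\zeta^2,\xi^2+\eta^2,2\xi\zeta)$ is a sum of squares, where
\begin{equation}\label{eq:F}
F(p,e,w,s)=q_{11}p^2+2q_{12}pe+q_{22}e^2+\alpha_0w^2+\beta s^2-2\gamma_0ws.
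\end{equation}
\end{mainthm}

Statement (1) in Theorem~\ref{thm:A} follows from our third main result, which concerns quadratic polynomials in three variables.

\begin{mainthm}\label{thm:C}
Let $Z=\{(t,y,z)\in\R^3: y\leq t^2,\ z\geq0\}$. The cone $\mathrm P(Z)$ of polynomials of degree at most two that are nonnegative on $Z$ is not a spectrahedral shadow.
\end{mainthm}

Sturm and Zhang~\cite{sturm-zhang} gave a semidefinite description of the quadratic polynomials that are nonnegative on a set defined by one \emph{convex} quadratic inequality and one linear inequality. Theorem~\ref{thm:C} shows that no such description exists in general without convexity. Elasticity in dimensions other than three is treated in Appendix~\ref{app}.

\subsection*{Relevance for applications}
Strong ellipticity is a natural constraint when elastic moduli are fitted to data or are design variables. For quadratic energies, \eqref{eq:LH} is also equivalent to quasiconvexity, and so describes the admissible translations in the translation method for composites~\cite{milton}. By Theorem~\ref{thm:A}, if the tensor has at least three rotational symmetries, then this constraint can be imposed exactly in a semidefinite program, using blocks of size at most six. For monoclinic and triclinic tensors, every semidefinite formulation is inexact. In particular, no hierarchy of sum of squares relaxations, whatever multipliers it uses, becomes exact for all such tensors at a finite level.

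\subsection*{Discussion of proofs}
For Theorem~\ref{thm:B}, we minimize over rotations about the axis of symmetry, which leaves a quadratic form on a region in $\R^4$. A scaling argument moves the problem to the boundary of this region. One part of the boundary is handled by the S-lemma, and the other by Hilbert's theorem on ternary quartics.

The starting point for Theorem~\ref{thm:C} is Scheiderer's discovery~\cite{scheiderer} that a semidefinite description yields uniform sum of squares representations, which can be rescaled around a general point. We use the version with semialgebraic functions due to Fawzi~\cite{fawzi}. Rescaling at an interior point of $Z$ gives nothing, since nonnegative quadratic polynomials are sums of squares. Instead, we rescale at a general point of the edge $\{y=t^2,\ z=0\}$. This leads to squares of polynomials in $t$ and in \emph{fractional} powers of $t^2-y$ and $z$; fractional powers play a similar role in the work of Bodirsky, Kummer, and Thom~\cite{bkt}. The key observation is Proposition~\ref{prop:multiplier}: a quadratic polynomial with such a representation has the same Lagrange multiplier at all of its zeros on the wall $\{y=t^2\}$. We then exhibit an element of $\mathrm P(Z)$ with two zeros on this wall, whose multipliers are $3$ and $5$. Finally, $\mathrm P(Z)$ is obtained from the monoclinic cone by letting one shear modulus tend to infinity.

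\section{Preliminaries}

\subsection{Elasticity tensors}
A rotation $g$ acts on strains by $\ve\mapsto g\ve g^{\mathrm t}$. Since $-\mathrm{Id}$ would act trivially, nothing is lost by considering only subgroups of $\SO(3)$. The cone
\[
X=\{a\odot b: a,b\in\R^3\}
\]
is invariant under rotations. It is closed, because $|a\odot b|^2\geq\frac12|a|^2|b|^2$. Every $\ve=a\odot b\in X$ satisfies
\begin{equation}\label{eq:minors}
\ve_{ij}^2-\ve_{ii}\ve_{jj}=\tfrac14(a_ib_j-a_jb_i)^2\geq0.
\end{equation}
As $|\ve|^2$ belongs to $\Ela^G$, the cone $\E_{>0}(G)$ is the interior of $\E_{\geq0}(G)$ in $\Ela^G$, and $\E_{\geq0}(G)$ is the closure of $\E_{>0}(G)$.

\subsection{Spectrahedral shadows}
A subset of $\R^n$ is a \emph{spectrahedral shadow} if it equals
\[
\Big\{x\in\R^n:\exists\,x'\in\R^m,\ A+\sum_i x_iB_i+\sum_j x_j'C_j\succeq0\Big\}
\]
for some real symmetric matrices $A,B_i,C_j$. This class of sets is stable under linear images and preimages, finite intersections, Minkowski sums, closures, and relative interiors, see \cite{bpt,gouveia-netzer,netzer}.

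\begin{remark}\label{rem:reduce}
It therefore suffices to prove Theorem~\ref{thm:A} for $\E_{\geq0}(G)$. Moreover, if $H\subset G$, then $\E_{\geq0}(G)=\E_{\geq0}(H)\cap\Ela^G$. Hence $\E_{\geq0}(G)$ is a spectrahedral shadow whenever $\E_{\geq0}(H)$ is one.
\end{remark}

\subsection{Classical certificates}
Recall that a symmetric matrix $A$ is \emph{copositive} if $x^{\mathrm t}Ax\geq0$ for all $x$ with nonnegative entries. We use the following three results.
\begin{enumerate}[(i)]
\item (S-lemma, see \cite{polik-terlaky}.) Let $A$ and $B$ be real quadratic forms, with $B$ positive somewhere. Then $A\geq0$ on $\{B\geq0\}$ if and only if $A-\lambda B\succeq0$ for some $\lambda\geq0$.
\item (Hilbert~\cite{hilbert}.) Every nonnegative ternary quartic form is a sum of squares of quadratic forms, that is, it has a positive-semidefinite $6\times6$ Gram matrix.
\item (Diananda~\cite{diananda}.) A copositive matrix of size at most four is the sum of a positive-semidefinite matrix and a symmetric matrix with nonnegative entries.
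\end{enumerate}

\subsection{Uniform sums of squares}
The next statement is a form of the necessary condition in \cite{scheiderer,fawzi}, and its proof follows the factorization theorem of Gouveia, Parrilo, and Thomas~\cite{gpt}.

\begin{lemma}\label{lem:uniform}
Let $Y\subset\R^n$ be semialgebraic, and let $V$ be a finite-dimensional space of polynomials. Suppose that $K=\{f\in V: f\geq0\text{ on }Y\}$ is a spectrahedral shadow. Then there is a finite-dimensional space $U$ of semialgebraic functions on $Y$ such that every $f\in K$ is, on $Y$, a sum of squares of elements of $U$.
\end{lemma}

\begin{proof}
Since $K$ is a closed convex cone, we may homogenize its description by multiplying the constant matrix by a new nonnegative variable. Thus $K=\pi(\Sigma)$, where $\Sigma=\{w\in L: M(w)\succeq0\}$, the space $L$ is finite-dimensional, and $\pi$ and $M$ are linear. Replace $L$ by the span of $\Sigma$, and pick $w_0$ in the interior of $\Sigma$. All matrices $M(w)$ vanish on $\ker M(w_0)$, so we may assume that $M(w_0)\succ0$.

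For $x\in Y$, the linear functional $w\mapsto\pi(w)(x)$ is nonnegative on $\Sigma$. By semidefinite duality under strict feasibility, it equals $w\mapsto\tr(A(x)M(w))$ for some $A(x)\succeq0$. By semialgebraic choice, we may take $A(x)$ to be semialgebraic in $x$. If $f=\pi(w)$ with $w\in\Sigma$, then $f(x)$ is the sum of the squares of the entries of $A(x)^{1/2}M(w)^{1/2}$. So the span $U$ of the entries of $A(x)^{1/2}$ has the required property.
\end{proof}

\subsection{Fractional power series}
We need the Abhyankar--Jung Theorem in the following form, see \cite{parusinski-rond}. Suppose that a monic polynomial with coefficients in the ring $\C\{x_0,x_1,x_2\}$ of convergent power series has discriminant $x_1^{a}x_2^{b}$ times a unit. Then its roots lie in $\C\{x_0,x_1^{1/N},x_2^{1/N}\}$, for some integer $N\geq1$.

\section{Materials with at least three symmetries}

In this section, we prove Theorem~\ref{thm:B} and statement (2) in Theorem~\ref{thm:A}.

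\subsection{Orthotropic materials}
For use in Appendix~\ref{app}, we work here in $\R^n$. A quadratic form on $\Sym^2(\R^n)$ is \emph{orthotropic} if it is invariant under all changes of sign of the coordinates of $\R^n$. Equivalently,
\begin{equation}\label{eq:ortho}
W(\ve)=\sum_{i,j}C_{ij}\,\ve_{ii}\ve_{jj}+4\sum_{i<j}\mu_{ij}\,\ve_{ij}^2,
\end{equation}
with $C_{ij}=C_{ji}$. Set $\mu_{ji}=\mu_{ij}$. Given $\sigma\in\{\pm1\}^n$, let $A^\sigma$ be the symmetric matrix with
\[
A^\sigma_{ii}=C_{ii},\qquad A^\sigma_{ij}=\sigma_i\sigma_jC_{ij}+(1+\sigma_i\sigma_j)\mu_{ij}\quad\text{for } i\neq j.
\]

\begin{proposition}\label{prop:ortho}
The form \eqref{eq:ortho} satisfies $W(a\odot b)\geq0$ for all $a,b\in\R^n$ if and only if all $\mu_{ij}$ are nonnegative and all $A^\sigma$ are copositive.
\end{proposition}

\begin{proof}
Since $W(e_i\odot e_j)=\mu_{ij}$ for $i\neq j$, we may assume that $\mu_{ij}\geq0$. Let $\ve=a\odot b$, and write $a_ib_i=\sigma_ix_i$ with $x_i\geq0$ and $\sigma_i=\pm1$. For $i\neq j$, we have
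\[
4\ve_{ij}^2=a_i^2b_j^2+a_j^2b_i^2+2\sigma_i\sigma_jx_ix_j\geq2(1+\sigma_i\sigma_j)x_ix_j.
\]
Hence $W(\ve)\geq x^{\mathrm t}A^\sigma x$. For any given $x$ and $\sigma$, equality holds at $a_i=\sqrt{x_i}$, $b_i=\sigma_i\sqrt{x_i}$.
\end{proof}

\subsection{Materials with an axis of symmetry}
The rotation by an angle $\varphi$ about $e_3$ fixes the coordinates $p$ and $e$ in \eqref{eq:coords}, and multiplies $S$ by $\exp(i\varphi)$ and $D$ by $\exp(2i\varphi)$. Up to complex conjugation, the quadratic monomials of nonzero weight are
\[
pS,\ eS,\ D\overline S\ \ (\text{weight }1),\quad pD,\ eD,\ S^2\ \ (\text{weight }2),\quad DS\ \ (\text{weight }3),\quad D^2\ \ (\text{weight }4).
\]
Thus, the tensors fixed by a rotation about $e_3$ of order $k\in\{3,4,\dots,\infty\}$ are those of the form \eqref{eq:axial}, with $\gamma=0$ unless $k=3$, and $\kappa=0$ unless $k=4$.

Consider the closed region
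\[
\Omega=\big\{(p,e,w,s)\in\R^4: |p|\leq w,\ \ s^2\geq2|e|w+2ep\big\}.
\]

\begin{lemma}\label{lem:image}
The image of $X$ under $\ve\mapsto(p,e,|D|,|S|)$ is $\Omega\cap\{s\geq0\}$.
\end{lemma}

\begin{proof}
Set $a'=a_1+ia_2$ and $b'=b_1+ib_2$. For $\ve=a\odot b$, we have
\[
p=\re(a'\overline{b'}),\qquad e=a_3b_3,\qquad D=a'b',\qquad S=a_3b'+b_3a'.
\]
Therefore $|p|\leq|D|$, and
\begin{equation}\label{eq:S}
|S|^2=a_3^2|b'|^2+b_3^2|a'|^2+2ep\geq2|e||D|+2ep.
\end{equation}
Conversely, let $(p,e,w,s)\in\Omega$ with $s\geq0$. If $w>0$, choose $a'$ and $b'$ of modulus $\sqrt w$ with $\re(a'\overline{b'})=p$. Subject to $a_3b_3=e$, the sum $a_3^2+b_3^2$ takes every value in $[2|e|,\infty)$, so \eqref{eq:S} shows that $|S|=s$ can be achieved. If $w=0$, take $a=(0,0,1)$ and $b=(s,0,e)$.
\end{proof}

\begin{lemma}\label{lem:boundary}
A quadratic form $F$ as in \eqref{eq:F} is nonnegative on $\Omega$ if and only if the following three conditions hold:
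\begin{enumerate}[\rm (a)]
\item $F(0,0,w,s)\geq0$ for all $(w,s)\in\R^2$;
\item $F(w,e,w,s)\geq0$ for all $(w,e,s)\in\R^3$ with $s^2\geq4ew$;
\item $F(\xi^2-\eta^2,\zeta^2,\xi^2+\eta^2,2\xi\zeta)\geq0$ for all $(\xi,\eta,\zeta)\in\R^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points in (c) lie in $\Omega$. So do the points in (a) and (b) with $w\geq0$, and those with $w<0$ are their negatives. Hence the conditions are necessary.

Now assume (a), (b), and (c), and let $(p,e,w,s)\in\Omega$. We have
\[
F(p,e,\tau w,\tau s)=F(p,e,0,0)+\tau^2F(0,0,w,s),
\]
which is nondecreasing in $\tau\geq0$ by (a). Take the least $\tau\in[0,1]$ such that $(p,e,\tau w,\tau s)$ lies in $\Omega$. At this point, one of the two inequalities defining $\Omega$ is an equality; if $\tau=0$, this is true of the first one. So it suffices to check $F\geq0$ at the points of $\Omega$ where one of these equalities holds.

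Both $F$ and $\Omega$ are invariant under $(p,e)\mapsto(-p,-e)$. If $|p|=w$, we may thus assume that $p=w$. Then $s^2\geq4ew$, and (b) applies. If $s^2=2|e|w+2ep$, we may assume that $e\geq0$. Then (c) applies with $\xi^2=\frac12(w+p)$, $\eta^2=\frac12(w-p)$, and $\zeta^2=e$, choosing the sign of $\xi$ so that $s=2\xi\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Condition (a) is the first inequality in \eqref{eq:lmis}. The second matrix in \eqref{eq:lmis} represents the quadratic form $F(w,e,w,s)-\lambda(s^2-4ew)$ in the variables $(w,e,s)$. By the S-lemma, it is positive-semidefinite for some $\lambda\geq0$ if and only if (b) holds. By Hilbert's theorem, (c) is equivalent to the sum of squares condition. In view of Lemma~\ref{lem:boundary}, it remains to show that \eqref{eq:LH} holds if and only if $F\geq0$ on $\Omega$ for some $\alpha_0\leq\alpha-|\kappa|$ and $\gamma_0\geq|\gamma|$.

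For any such $\alpha_0$ and $\gamma_0$, we have $W(\ve)\geq F(p,e,|D|,|S|)$. By Lemma~\ref{lem:image}, this gives one implication. Conversely, assume \eqref{eq:LH}, and take $\alpha_0=\alpha-|\kappa|$ and $\gamma_0=|\gamma|$. Since $\gamma\kappa=0$, the minimum of $W$ over all rotations of $\ve$ about $e_3$ is exactly $F(p,e,|D|,|S|)$. Thus $F\geq0$ on $\Omega\cap\{s\geq0\}$, by Lemma~\ref{lem:image}. Replacing $s\geq0$ by $-s$ does not decrease $F$ on $\Omega$, so $F\geq0$ on all of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} (2)]
Suppose first that $G$ contains a rotation of order at least three, and let $H$ be the cyclic group it generates. After conjugating, we may assume that its axis is $e_3$. The constraints $|\kappa|\leq\alpha-\alpha_0$ and $|\gamma|\leq\gamma_0$ are linear matrix inequalities of size two. The coefficients of the quartic in Theorem~\ref{thm:B} are linear in $(q_{ij},\alpha_0,\beta,\gamma_0)$. So Theorem~\ref{thm:B} describes $\E_{\geq0}(H)$ as a spectrahedral shadow.

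Otherwise, all nontrivial elements of $G$ are half-turns, and $G$ is abelian. As $|G|\geq3$, it contains two distinct commuting half-turns, whose axes must be orthogonal. After conjugating, they generate the group $H$ of diagonal rotations, and $\Ela^H$ consists of the orthotropic tensors. By Proposition~\ref{prop:ortho} and Diananda's theorem, $\E_{\geq0}(H)$ is a spectrahedral shadow. In both cases, we conclude by Remark~\ref{rem:reduce}.
\end{proof}

\section{Monoclinic and triclinic materials}

We now prove Theorem~\ref{thm:C}, and deduce statement (1) in Theorem~\ref{thm:A}. Throughout, we set $\rho=t^2-y$, so that $Z=\{\rho\geq0,\ z\geq0\}$ in the coordinates $(t,\rho,z)$. A \emph{fractional polynomial} is a finite real linear combination of monomials
\[
t^j\rho^az^b,\qquad j\in\Z_{\geq0},\quad a,b\in\mathbb Q,
\]
regarded as a function on the interior $Z^\circ=\{\rho>0,\ z>0\}$.

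\subsection{Rescaling at the edge}
For $t_0\in\R$, $\tau>0$, and $k\in\Z$, consider the map
\begin{equation}\label{eq:phi}
\phi_\tau(t,\rho,z)=(t_0+\tau t,\ \tau^2\rho,\ \tau^kz).
\end{equation}
It sends $y$ to $t_0^2+2t_0\tau t+\tau^2y$. Hence it is an \emph{affine} automorphism of $Z$ in the coordinates $(t,y,z)$, and composition with $\phi_\tau^{-1}$ preserves $\mathrm P(Z)$.

\begin{proposition}\label{prop:fractional}
If $\mathrm P(Z)$ is a spectrahedral shadow, then every $f\in\mathrm P(Z)$ is a sum of squares of fractional polynomials.
\end{proposition}

\begin{proof}
Let $U$ be the space given by Lemma~\ref{lem:uniform}. We first expand its elements near a suitable point of the edge.

Off a proper algebraic subset, each element $u$ of a fixed basis of $U$ is continuous, and is a root of a squarefree polynomial of positive degree with coefficients in $\R[t,\rho,z]$. Choose a nonzero $\Delta\in\R[t,\rho,z]$ that vanishes on these algebraic subsets, and is divisible by the leading coefficients and the discriminants of these polynomials. Write
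\[
\Delta=z^{m}\Big(\rho^{\ell}\big(d(t)+\rho\,\Delta_1(t,\rho)\big)+z\,\Delta_2(t,\rho,z)\Big),\qquad d\neq0,
\]
and choose $t_0$ with $d(t_0)\neq0$. After the substitution $z=\rho^{\ell+1}\omega$, the polynomial $\Delta$ becomes a monomial in $\rho$ and $\omega$ times a unit of $\R\{t-t_0,\rho,\omega\}$. The same is then true of each of its factors.

If $c$ is the leading coefficient of the polynomial satisfied by $u$, then $cu$ is a root of a monic polynomial to which the Abhyankar--Jung Theorem applies. For small $\delta>0$, the region
\[
B=\{|t-t_0|<\delta,\ \ 0<\rho<\delta,\ \ 0<\omega<\delta\}
\]
is connected and contains no zeros of $\Delta$, so $cu$ agrees with one of the roots on all of $B$. It follows that every $u\in U$ is given on $B$ by a convergent series
\begin{equation}\label{eq:series}
u=\sum_{j,a,b}c_{jab}\,(t-t_0)^j\rho^a\omega^b,
\end{equation}
where $j\in\Z_{\geq0}$, and $a,b\in\frac1N\Z$ are bounded from below. The coefficients are real because $u$ is real-valued.

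Now take $k=2\ell+3$ in \eqref{eq:phi}, so that $\omega\circ\phi_\tau=\tau\omega$. Any compact subset of $Z^\circ$ is mapped into $B$ by $\phi_\tau$ for all small $\tau$. Give the monomial in \eqref{eq:series} the weight $j+2a+b$. There are finitely many monomials below any given weight. If $u|_B\neq0$, let $\nu$ be the least weight that occurs in \eqref{eq:series}. Then
\[
\tau^{-\nu}\,u\circ\phi_\tau\ \longrightarrow\ \bar u:=\sum_{j+2a+b=\nu}c_{jab}\,t^j\rho^a\omega^b\qquad\text{as }\tau\to0,
\]
uniformly on compact subsets of $Z^\circ$. Since $\omega=z\rho^{-\ell-1}$, the limit $\bar u$ is a nonzero fractional polynomial. Choose a basis $u_1,\dots,u_r$ of $U|_B$ adapted to the filtration by least weight, with least weights $\nu_1,\dots,\nu_r$. Then $\bar u_1,\dots,\bar u_r$ are linearly independent. Let $\mathbf u_\tau$ and $\bar{\mathbf u}$ be the column vectors with entries $\tau^{-\nu_i}u_i\circ\phi_\tau$ and $\bar u_i$.

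Let $f\in\mathrm P(Z)$. As $f\circ\phi_\tau^{-1}\in\mathrm P(Z)$, it is a sum of squares of elements of $U$. So there are matrices $Q_\tau\succeq0$ such that
\begin{equation}\label{eq:gram}
f=\mathbf u_\tau^{\mathrm t}\,Q_\tau\,\mathbf u_\tau\qquad\text{on }\phi_\tau^{-1}(B).
\end{equation}
Integrate \eqref{eq:gram} over a fixed closed ball in $Z^\circ$. This gives $\int f=\tr(Q_\tau H_\tau)$, where $H_\tau=\int\mathbf u_\tau\mathbf u_\tau^{\mathrm t}$ converges to the positive-definite matrix $\int\bar{\mathbf u}\bar{\mathbf u}^{\mathrm t}$. Hence $Q_\tau$ stays bounded as $\tau\to0$. If $Q\succeq0$ is a limit point, then $f=\bar{\mathbf u}^{\mathrm t}Q\bar{\mathbf u}$ on $Z^\circ$.
\end{proof}

\subsection{Lagrange multipliers on the wall}
Suppose that $f\in\mathrm P(Z)$ vanishes at a point $x$ of the wall $Z\cap\{\rho=0\}$. We call
\[
\lambda_f(x)=\frac{\partial f}{\partial\rho}(x)=-\frac{\partial f}{\partial y}(x)\geq0
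\]
the \emph{multiplier} of $f$ at $x$. Here $t$ and $z$ are held fixed.

\begin{lemma}\label{lem:growth}
Let $h$ be a fractional polynomial such that
\begin{equation}\label{eq:growth}
h^2\leq C(1+t^2+y^2+z^2)\qquad\text{on }Z^\circ
\end{equation}
for some constant $C$. Then $h$ is a linear combination of $y=t^2-\rho$ and of monomials $t^j\rho^az^b$ with $a,b\geq0$ and $j+2a+b\leq1$.
\end{lemma}

\begin{proof}
Since $h$ stays bounded when $\rho\to0$ or $z\to0$ with the other variables fixed, all of its monomials have $a,b\geq0$. Call $j+2a+b$ the degree of the monomial $t^j\rho^az^b$. By \eqref{eq:growth}, we have $h(Tt,T^2\rho,Tz)=O(T^2)$ as $T\to\infty$. So all monomials of $h$ have degree at most $2$.

We now restrict to $y=0$, that is, to $\rho=t^2$ with $t\neq0$. Here \eqref{eq:growth} gives the better bound $h(Tt,T^2t^2,Tz)=O(T)$. Thus, the sum of all terms of $h$ of degree greater than $1$ vanishes identically on $\{\rho=t^2\}$. The restriction of $t^j\rho^az^b$ to this set is
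\[
(\operatorname{sgn}t)^j\,|t|^{j+2a}z^b,
\]
and these functions are linearly independent for distinct triples $(j\bmod2,\ j+2a,\ b)$. Among monomials of degree at most $2$ with $a,b\geq0$, the only two with the same triple are $t^2$ and $\rho$. So the coefficients of $t^2$ and $\rho$ in $h$ add up to zero, and no other monomial of degree greater than $1$ occurs.
\end{proof}

\begin{proposition}\label{prop:multiplier}
If $f\in\mathrm P(Z)$ is a sum of squares of fractional polynomials, then it has the same multiplier at all of its zeros on the wall $Z\cap\{\rho=0\}$.
\end{proposition}

\begin{proof}
Write $f=\sum_ih_i^2$. Since $f$ has degree at most two in $(t,y,z)$, each $h_i$ satisfies \eqref{eq:growth}. By Lemma~\ref{lem:growth}, the $h_i$ extend continuously to $Z$, so the identity holds on $Z$. Regard $h_i$ as a sum of powers of $\rho$ with coefficients depending on $(t,z)$. Again by Lemma~\ref{lem:growth}, the coefficient of $\rho^{1/2}$ is a \emph{constant} $c_i$.

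Let $x$ be a zero of $f$ on the wall, with coordinates $(t,\rho,z)=(t_1,0,z_1)$. Then
\[
\sum_ih_i(t_1,\rho,z_1)^2=\lambda_f(x)\,\rho+O(\rho^2)\qquad\text{as }\rho\to0.
\]
Hence no power $\rho^a$ with $a<\frac12$ occurs in any $h_i(t_1,\rho,z_1)$. Comparing the coefficients of $\rho$ now gives $\lambda_f(x)=\sum_ic_i^2$, which does not depend on $x$.
\end{proof}

\begin{lemma}\label{lem:example}
The polynomial
\[
f=z^2-4tz+y^2+ty+t+1+6(t^2-y)
\]
belongs to $\mathrm P(Z)$. It vanishes at the points $(t,y,z)=(1,1,2)$ and $(-1,1,0)$ of the wall, where its multipliers are $3$ and $5$, respectively.
\end{lemma}

\begin{proof}
Substituting $y=t^2-\rho$, we obtain
\[
f=(z^2-4tz+t^4+t^3+t+1)+L(t)\,\rho+\rho^2,\qquad L(t)=(3-2t)(t+2).
\]
The minimum over $z\geq0$ of the expression in parentheses is attained at $z=\max(2t,0)$, and equals
\[
m(t)=\begin{cases}(t-1)^2(t^2+3t+1)&\text{if }t\geq0,\\ (t+1)^2(t^2-t+1)&\text{if }t\leq0.\end{cases}
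\]
Clearly $m\geq0$. If $-2\leq t\leq\frac32$, then $L(t)\geq0$, and so $f\geq0$. For the other values of $t$, we use that $f\geq m-\frac14L^2$, and that
\[
m(t)-\tfrac14L(t)^2=\begin{cases}\frac74t^2+4t-8\geq\frac{31}{16}&\text{if }t\geq\frac32,\\[2pt] \frac{23}4t^2+4t-8\geq7&\text{if }t\leq-2.\end{cases}
\]
Finally, $m(\pm1)=0$ gives the two zeros, and their multipliers are $L(1)=3$ and $L(-1)=5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Proposition~\ref{prop:multiplier}, the polynomial in Lemma~\ref{lem:example} is not a sum of squares of fractional polynomials. So $\mathrm P(Z)$ is not a spectrahedral shadow, by Proposition~\ref{prop:fractional}.
\end{proof}

\subsection{An infinite shear modulus}
Every subgroup of $\SO(3)$ of order two is conjugate to the group $G_2$ generated by $\diag(-1,-1,1)$. The space $\Ela^{G_2}$ of monoclinic tensors consists of the forms
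\begin{equation}\label{eq:mono}
W(\ve)=W_0(\ve_{11},\ve_{12},\ve_{22},\ve_{33})+W_1(\ve_{13},\ve_{23}),
\end{equation}
where $W_0$ and $W_1$ are arbitrary quadratic forms. Let $X_0=X\cap\{\ve_{13}=0\}$.

\begin{lemma}\label{lem:closure}
The closure of $\E_{\geq0}(G_2)+\R\,\ve_{13}^2$ is $\{W\in\Ela^{G_2}: W\geq0\text{ on }X_0\}$.
\end{lemma}

\begin{proof}
One inclusion is clear. For the other, let $W\geq0$ on $X_0$, and let $\delta>0$. The form $W+\delta|\ve|^2$ is positive on a neighborhood of $X_0\cap\{|\ve|=1\}$ in the compact set $X\cap\{|\ve|=1\}$. Outside this neighborhood, $\ve_{13}^2$ is bounded away from zero. Hence $W+\delta|\ve|^2+\mu\,\ve_{13}^2\in\E_{\geq0}(G_2)$ for large $\mu$. Now let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:slice}
A quadratic form $W_0(\ve_{11},\ve_{12},\ve_{22},\ve_{33})$ is nonnegative on $X_0$ if and only if the polynomial $W_0(1,t,y,-z)$ belongs to $\mathrm P(Z)$.
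\end{lemma}

\begin{proof}
Given $(t,y,z)\in Z$, let
\[
a=(1,\ t+\sqrt\rho,\ \sqrt z),\qquad b=(1,\ t-\sqrt\rho,\ -\sqrt z).
\]
Then $\ve=a\odot b$ lies in $X_0$, and $(\ve_{11},\ve_{12},\ve_{22},\ve_{33})=(1,t,y,-z)$. This proves one implication.

Conversely, suppose that $W_0(1,t,y,-z)\in\mathrm P(Z)$. By homogeneity, $W_0$ is nonnegative at all points of $\R^4$ with $\ve_{11}\neq0$ that satisfy
\begin{equation}\label{eq:two}
\ve_{11}\ve_{22}\leq\ve_{12}^2,\qquad\ve_{11}\ve_{33}\leq0.
\end{equation}
Every point with $\ve_{11}=0$ is a limit of such points: first perturb $\ve_{12}$ to be nonzero, and then give $\ve_{11}$ a small nonzero value of the appropriate sign. So $W_0\geq0$ wherever \eqref{eq:two} holds. By \eqref{eq:minors}, this includes all of $X_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} (1)]
Suppose that $\E_{\geq0}(G_2)$ is a spectrahedral shadow. Then so is the cone in Lemma~\ref{lem:closure}, and so is its intersection with the subspace $\{W_1=0\}$ in \eqref{eq:mono}. By Lemma~\ref{lem:slice}, this intersection is linearly isomorphic to $\mathrm P(Z)$, contradicting Theorem~\ref{thm:C}. This proves the claim for groups of order two, and the case of the trivial group follows from Remark~\ref{rem:reduce}.
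\end{proof}

\appendix
\section{Elasticity in other dimensions}\label{app}

Let $\E(n)$ be the cone of quadratic forms $W$ on $\Sym^2(\R^n)$ such that $W(a\odot b)\geq0$ for all $a,b\in\R^n$, and let $\E_{\rm orth}(n)$ be the subcone of orthotropic forms.

\begin{proposition}
Let $n\geq2$. The cone $\E(n)$ is a spectrahedral shadow if and only if $n=2$. The cone $\E_{\rm orth}(n)$ is a spectrahedral shadow if and only if $n\leq4$.
\end{proposition}

\begin{proof}
If $n=2$, the matrices $a\odot b$ are exactly those with $\det\ve\leq0$, and the S-lemma applies. If $n\geq3$, the forms in $\E(n)$ that depend only on the upper left $3\times3$ block of $\ve$ make up a linear section isomorphic to $\E(3)$. This is not a spectrahedral shadow, by Theorem~\ref{thm:A}.

For $n\leq4$, the cone $\E_{\rm orth}(n)$ is a spectrahedral shadow by Proposition~\ref{prop:ortho} and Diananda's theorem. For any $n$, the linear map $W\mapsto A^{(1,\dots,1)}$ sends $\E_{\rm orth}(n)$ into the cone of copositive matrices, and we claim that it is onto this cone. Given a copositive matrix $E$, set $C_{ii}=E_{ii}$, and for $i\neq j$ set $\mu_{ij}=\max(E_{ij},0)$ and $C_{ij}=E_{ij}-2\mu_{ij}$. Then $A^\sigma_{ij}=E_{ij}$ if $\sigma_i=\sigma_j$, and $A^\sigma_{ij}=|E_{ij}|$ otherwise. So all $A^\sigma$ are copositive and $A^{(1,\dots,1)}=E$, proving the claim. By Bodirsky, Kummer, and Thom~\cite{bkt}, the cone of copositive $n\times n$ matrices is not a spectrahedral shadow for $n\geq5$. Hence neither is $\E_{\rm orth}(n)$.
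\end{proof}

\end{document}
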